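# Jung's theorem by a Cauchy sequence argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung proved that a finitely generated tracial von Neumann algebra $M$ embeddable in $R^\omega$ is amenable if and only if its generators are tubular, if and only if its embeddings into $R^\omega$ are all unitarily conjugate. We give a short proof. Either uniqueness condition forces a sequence of microstates to have a subsequence that converges inside $R$ after unitary conjugation. Hence $M$ embeds in $R$ itself. The same argument gives Jung's finite and stabilized variants and Ozawa's nonseparability theorem. An appendix shows that Connes' classification theorem can also be removed from the proof.

## 1. Statement and background

Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state, generated by a self-adjoint tuple $X=(x_1,\dots,x_n)$. Let $R$ be the hyperfinite $\mathrm{II}_1$ factor, the weak closure of $M_2\subset M_4\subset\cdots$. Fix a free ultrafilter $\omega$ on $\mathbb N$. Embeddings are unital and trace preserving.

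For $n$-tuples $a,b$ in a tracial von Neumann algebra $N$, put
$$\|a\|_2=\Big(\sum_i\|a_i\|_2^2\Big)^{1/2},\qquad d_N(a,b)=\inf_{u\in U(N)}\|uau^*-b\|_2 .$$
This is a pseudometric.

The microstate space $\Gamma(X;m,k,\gamma)$ consists of the self-adjoint $n$-tuples in $M_k$ whose moments of degree at most $m$ differ from those of $X$ by less than $\gamma$. As in [J], no operator norm bound is imposed.

The tuple $X$ is *$L$-tubular* if for every $\varepsilon>0$ there are $m,\gamma$ such that, for every $k$, among any $L+1$ elements of $\Gamma(X;m,k,\gamma)$ there are two with $d_{M_k}(a,b)<\varepsilon$. It is *$L$-quasitubular* if this holds with $d_{M_k}(a,b)$ replaced by $\inf_p d_{M_k\otimes M_p}(a\otimes1,b\otimes1)$. *(Quasi)tubular* means $L=1$. *Finitely (quasi)tubular* means that the condition holds for some $L$.

**Theorem.** *Suppose $M$ embeds in $R^\omega$. The following are equivalent.*

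- **(a)** *$M$ is amenable, that is, injective.*
- **(b)** *$X$ is tubular.*
- **(c)** *Any two embeddings of $M$ into $R^\omega$ are unitarily conjugate.*
- **(b′)** *$X$ is finitely quasitubular.*
- **(c′)** *The embeddings of $M$ into $R^\omega$ form fewer than continuum many unitary conjugacy classes.*
- **(d)** *$M$ embeds in $R$.*

The equivalence of (a), (b) and (c) is Jung's main theorem. Finite tubularity and quasitubularity both lie between (b) and (b′). So the statement includes all six conditions of [J, Lemma 2.9], as well as [J, Remark 2.10]. The strengthening to (c′) goes back to Ozawa [O].

### Previous proofs

The substance of the theorem is that uniqueness implies amenability. The existing proofs that I know each verify an analytic criterion for amenability.

- **Jung [J]** first derives quasitubularity from (c). Using $R\cong R\otimes R\otimes R$, he then places a copy of $X$ near a matrix subalgebra of $R^\omega$. He constructs completely positive maps to obtain semidiscreteness, and uses that semidiscreteness implies injectivity. Condition (b′) requires a second, longer argument.
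- **Ozawa [O]** uses Haagerup's criterion for injectivity, in terms of the norms $\|\sum u_i\otimes\bar u_i\|$, to separate matrix models. He reindexes these models to obtain a nonseparable space of embeddings.
- **Atkinson and Kunnawalkam Elayavalli [AK]** adapt Jung's tensor argument and apply an injectivity criterion of Kishimoto. They also treat conjugation by completely positive maps, which we do not consider.

For the opposite direction, the standard proof uses Connes' theorem that injectivity implies hyperfiniteness [C].

### What is new

The contribution is the proof. We show directly that each uniqueness condition implies (d), using only the completeness of the unit ball of $R$ in the $2$-norm. This replaces the tensor comparison, the completely positive approximations and the amenability criteria by one paragraph, the proof of Proposition 2. That paragraph handles (b), (c), (b′) and (c′) at once.

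It is observed in [AGK] that the analogue of Jung's theorem for embeddings of $M$ into $M^\omega$ is much easier, because a constant embedding is available. In effect, we construct a constant embedding into $R^\omega$.

Conjugating a sequence to make it converge is a familiar device in C\*-algebra classification, known as intertwining by reparametrization; see Phillips [Ph, Proposition 1.3.7] and Gabe [G]. To my knowledge it has not been used to prove Jung's theorem. The idea of reindexing a separated sequence is taken from [O].

Sections 2–4 contain the complete proof. Connes' theorem is used there once, in the classical direction, as it is in [J]. The optional appendix removes that use.

## 2. Standard facts

We use the following textbook facts.

1. A self-adjoint tuple in a tracial von Neumann algebra with the same moments as $X$ is the image of $X$ under an embedding of $M$.
2. Closed operator norm balls of a tracial von Neumann algebra are $\|\cdot\|_2$-complete, and moments are $\|\cdot\|_2$-continuous on them.
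3. In a tracial ultraproduct, unitaries lift to sequences of unitaries. Arbitrary elements lift with the same norm bound, and the lift of a self-adjoint element can be taken self-adjoint. An ultraproduct of finite factors is a finite factor.
4. $R$ is injective. So is each of its von Neumann subalgebras, being the range of a conditional expectation.

Fact 4 is the implication (d)⇒(a). The implications (b)⇒(b′) and (c)⇒(c′) are trivial.

A *model* of $X$ is a sequence of self-adjoint tuples $a_j$ in tracial algebras $N_j$, uniformly bounded in operator norm, whose moments converge to those of $X$ as $j\to\infty$. By Fact 1, a model defines an embedding $M\to\prod_\omega N_j$.

**Lemma 1.** *Let $a=(a_j)_\omega$ and $b=(b_j)_\omega$ be tuples in $\mathcal N=\prod_\omega N_j$. Then*
$$d_{\mathcal N}(a,b)=\lim_{j\to\omega}d_{N_j}(a_j,b_j),$$
*and the infimum defining the left side is attained.*

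*Proof.* Lifting unitaries gives "$\ge$". Choose $u_j\in U(N_j)$ attaining $d_{N_j}(a_j,b_j)$ to within $1/j$. Then $u=(u_j)_\omega$ gives equality. ∎

This is the usual diagonal argument; compare [S, Theorem 3.1].

## 3. Uniqueness implies an embedding into $R$

**Proposition 2.** *Suppose $M$ embeds in $R^\omega$ but not in $R$. Then there are $\varepsilon>0$ and a model $(a_j)$ of $X$ in $\bigcup_r M_{2^r}\subset R$ such that*
$$d_R(a_j,a_l)\ge\varepsilon\qquad(j\ne l).$$

*Proof.* Lift a copy of $X$ in $R^\omega$ to a bounded sequence of self-adjoint tuples in $R$. There are countably many moments, so some subsequence is a model. Apply to each term the conditional expectation onto a sufficiently large $M_{2^r}$. This gives a model $(a_j)$ in $\bigcup_rM_{2^r}$.

Suppose $(a_j)$ has a $d_R$-Cauchy subsequence. Passing to a subsequence, we may assume $d_R(a_j,a_{j+1})<2^{-j}$. Put $b_1=a_1$. Given a unitary conjugate $b_j$ of $a_j$, choose a unitary conjugate $b_{j+1}$ of $a_{j+1}$ with
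$$\|b_{j+1}-b_j\|_2<2^{-j}.$$
By Fact 2, $(b_j)$ converges to a self-adjoint tuple in $R$ with the moments of $X$. So $M$ embeds in $R$, a contradiction.

Thus $(a_j)$ has no Cauchy subsequence. It is therefore not totally bounded, so it has an $\varepsilon$-separated subsequence for some $\varepsilon>0$. ∎

**Proof that (b′)⇒(d) and (c′)⇒(d).** Suppose (d) fails, and take $(a_j)$ and $\varepsilon$ from Proposition 2.

*Condition (c′) fails.* For $s\in[1,2]$, the model $(a_{\lceil sj\rceil})_j$ defines an embedding $\pi_s:M\to R^\omega$. If $s\ne t$, then $\lceil sj\rceil\ne\lceil tj\rceil$ for all large $j$. Lemma 1 gives
$$d_{R^\omega}(\pi_s(X),\pi_t(X))\ge\varepsilon .$$
So there are continuum many conjugacy classes. They are uniformly separated, which also gives the nonseparability in [O].

*Condition (b′) fails.* Fix $L,m,\gamma$. For large $j$, the tuples $a_j,\dots,a_{j+L}$ lie in $\Gamma(X;m,k,\gamma)$, where $k=2^r$ is chosen so that $M_k\subset R$ contains all of them. Since $M_k'\cap R$ is a $\mathrm{II}_1$ factor, the inclusion $M_k\subset R$ extends to an embedding $M_k\otimes M_p\subset R$ for every $p$. Hence these $L+1$ tuples remain pairwise at distance at least $\varepsilon$ in every $M_k\otimes M_p$. ∎

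## 4. Amenability implies uniqueness

This direction is classical. We include the proof, with the truncation needed because microstates have no norm bound.

**Proposition 3.** *If $M$ is injective, then any two embeddings $\pi,\sigma$ of $M$ into an ultraproduct $\mathcal N=\prod_\omega N_j$ of finite factors are unitarily conjugate.*

*Proof.* By Connes' theorem [C], an injective finite von Neumann algebra with separable predual is hyperfinite. So for each $\delta>0$ there are a finite-dimensional unital $*$-subalgebra $B\subset M$ and a tuple $Y$ in $B$ with $\|X-Y\|_2<\delta$.

Let $(e^\alpha_{rs})$ be matrix units for $B$. Projections of equal trace in $\mathcal N$ are equivalent, so there are partial isometries $v_\alpha$ from $\pi(e^\alpha_{11})$ to $\sigma(e^\alpha_{11})$. The unitary
$$\sum_{\alpha,r}\sigma(e^\alpha_{r1})\,v_\alpha\,\pi(e^\alpha_{1r})$$
conjugates $\pi|_B$ to $\sigma|_B$. Hence $d_{\mathcal N}(\pi(X),\sigma(X))\le2\delta$. This distance is therefore zero, and by Lemma 1 it is attained. ∎

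Taking $N_j=R$ gives **(a)⇒(c)**.

**Proof that (a)⇒(b).** Suppose $X$ is not tubular. Then there are $\varepsilon>0$ and $a_j,b_j\in\Gamma(X;j,k_j,1/j)$ with $d_{M_{k_j}}(a_j,b_j)\ge\varepsilon$ for all $j$.

Fix $C>\max_i\|x_i\|$, and let $f(t)=\max(-C,\min(t,C))$. For $1\le p\le q$ with $q$ an even integer, we have $|t-f(t)|^p\le C^p(t/C)^q$ on $\mathbb R$. So the entries of $a_j$ satisfy
$$\limsup_j\|a_{j,i}-f(a_{j,i})\|_p^p\le C^p(\|x_i\|/C)^q .$$
Letting $q\to\infty$ shows that $\|a_{j,i}-f(a_{j,i})\|_p\to0$ for every finite $p$.

By Hölder's inequality, the truncated tuples $f(a_j)$ form a model of $X$. The same holds for $f(b_j)$. By Lemma 1 and the case $p=2$, these models define tuples at distance at least $\varepsilon$ in $\prod_\omega M_{k_j}$. The corresponding embeddings are not conjugate, contradicting Proposition 3. ∎

This completes the proof of the Theorem.

**Remark.** The Cauchy argument uses no special property of $R$. Omitting the passage to matrix subalgebras, Section 3 proves the following for every tracial von Neumann algebra $N$: if $M$ embeds in $N^\omega$ but not in $N$, then $M$ has continuum many pairwise nonconjugate embeddings into $N^\omega$.

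## Appendix. Proposition 3 without Connes' theorem

This appendix is not needed above. It shows that the whole Theorem can be proved without the implication "injective ⇒ hyperfinite". The tools are the Hahn–Banach theorem, the Powers–Størmer inequality and Dixmier averaging.

Step 1 is Connes' standard hypertrace argument [C]. The use of random phases to build intertwiners comes from Haagerup [H]; see also [Pe] for related ultraproduct results. Here we apply it directly to almost central vectors, with no factorization through matrix algebras.

Let $G=\{\exp(\mathrm{i}x_i/C):1\le i\le n\}$, where $C>\max_i\|x_i\|$. This is a finite set of unitaries generating $M$.

Call $w\in\mathcal N$ an *intertwiner* if $\pi(x)w=w\sigma(x)$ for all $x\in M$. Equivalently,
$$\Delta(w):=\sum_{g\in G}\|\pi(g)w-w\sigma(g)\|_2^2=0.$$
By Zorn's lemma, choose an intertwining partial isometry $v$ that is maximal under extension. The projections $p=1-vv^*$ and $q=1-v^*v$ commute with $\pi(M)$ and $\sigma(M)$ respectively.

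Define $h\in M_+$ by $\pi(h)=E_{\pi(M)}(p)$. Since $\tau(vv^*\pi(x))=\tau(v^*v\sigma(x))$, we have
$$\tau(p\pi(x))=\tau(q\sigma(x))=\tau(hx)\qquad(x\in M).\tag{1}$$
If $h=0$, then $v$ is unitary and we are done.

Suppose $h\ne0$. We will find an intertwiner $w$ with $pwq\ne0$. The polar part of $pwq$ is then a nonzero intertwiner that can be added to $v$, contradicting maximality.

### Step 1. Almost central vectors

Identify the Hilbert–Schmidt operators on $L^2M$ with the bimodule $L^2M\otimes L^2M$, where $x(a\otimes b)y=xa\otimes by$.

By injectivity there is a conditional expectation $E:B(L^2M)\to M$. The state $\tau\circ E$ extends $\tau$ and is invariant under conjugation by $G$. Approximate it weak\* by normal states and take convex combinations. By Hahn–Banach, we obtain density operators $D_l$ with
$$\|gD_lg^*-D_l\|_{1,\mathrm{Tr}}\to0\quad(g\in G),\qquad \big\|\mathrm{Tr}(D_l\,\cdot)|_M-\tau\big\|\to0 .$$

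Put $\zeta_l=D_l^{1/2}$. Both functionals $x\mapsto\langle x\zeta_l,\zeta_l\rangle$ and $x\mapsto\langle\zeta_lx,\zeta_l\rangle$ tend to $\tau$ in norm. The Powers–Størmer inequality gives $\|x\zeta_l-\zeta_lx\|\to0$ for $x\in G$. This extends to the $*$-algebra generated by $G$, and then to $M$, because $\limsup_l\|x\zeta_l-\zeta_lx\|\le2\|x\|_2$. In particular,
$$\|g\zeta_l-\zeta_lg\|\to0\quad(g\in G),\qquad\langle h\zeta_lh,\zeta_l\rangle\to\|h\|_2^2.\tag{2}$$

After a perturbation tending to zero, each $\zeta_l$ lies in the algebraic tensor product $M\odot M$. For $\zeta=\sum_\alpha a_\alpha\otimes b_\alpha\in M\odot M$, the two functionals above have densities
$$A=\sum_{\alpha,\beta}\tau(b_\alpha b_\beta^*)\,a_\alpha a_\beta^*,\qquad B=\sum_{\alpha,\beta}\tau(a_\beta^*a_\alpha)\,b_\beta^*b_\alpha .$$
Thus $A_l,B_l\to1$ in $L^1(M)$.

Let $e_l=1_{[0,2]}(A_l)$ and $f_l=1_{[0,2]}(B_l)$. Then
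$$\|(1-e_l)\zeta_l\|^2=\tau((1-e_l)A_l)\le2\|A_l-1\|_1\to0,$$
$$\|xe_l\zeta_lf_l\|^2\le\|xe_l\zeta_l\|^2\le2\|x\|_2^2\qquad(x\in M).$$
The symmetric estimates hold on the right. Replacing $\zeta_l$ by $e_l\zeta_lf_l$, we keep (2) and obtain $0\le A_l,B_l\le2$.

### Step 2. Random approximate intertwiners

Dixmier's theorem gives a net of averages $\Phi=\frac1m\sum_{s=1}^m\operatorname{Ad}u_s$, with $u_s\in U(\mathcal N)$, such that $\Phi(c)\to\tau(c)1$ in norm for every $c\in\mathcal N$. Replacing the family $(u_s)_s$ by $(u_r^*u_s)_{r,s}$, we may assume that also $\Phi=\frac1m\sum_s\operatorname{Ad}u_s^*$.

Fix $\zeta=\zeta_l=\sum_\alpha a_\alpha\otimes b_\alpha$. Let $z_1,\dots,z_m$ be independent and uniformly distributed on the unit circle, and set
$$t_s=m^{-1/2}\sum_\alpha\pi(a_\alpha)u_s\sigma(b_\alpha),\qquad T=\sum_sz_st_s .$$
Along the net,
$$\sum_st_st_s^*=\sum_{\alpha,\beta}\pi(a_\alpha)\Phi\big(\sigma(b_\alpha b_\beta^*)\big)\pi(a_\beta^*)\to\pi(A)$$
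in norm. Similarly $\sum_st_s^*t_s\to\sigma(B)$. Expanding the fourth moment gives
$$\mathbb E\|T\|_4^4=\Big\|\sum_st_st_s^*\Big\|_2^2+\Big\|\sum_st_s^*t_s\Big\|_2^2-\sum_s\|t_s\|_4^4,$$
which is eventually at most $9$.

By (1),
$$\begin{aligned}\mathbb E\|pTq\|_2^2&=\sum_{\alpha,\beta}\tau\Big(p\,\pi(a_\alpha)\,\Phi\big(\sigma(b_\alpha)q\sigma(b_\beta^*)\big)\,\pi(a_\beta^*)\Big)\\&\longrightarrow\sum_{\alpha,\beta}\tau(ha_\alpha a_\beta^*)\,\tau(hb_\beta^*b_\alpha)=\langle h\zeta h,\zeta\rangle .\end{aligned}$$
The same computation without $p$ and $q$, applied to the tensors $g\zeta-\zeta g$, gives
$$\mathbb E\,\Delta(T)\to\sum_{g\in G}\|g\zeta-\zeta g\|^2.$$

For each $l$, choose $\Phi$ sufficiently far along the net. By (2), we obtain random elements $T_l\in\mathcal N$ with
$$\mathbb E\|T_l\|_4^4\le9,\qquad\mathbb E\|pT_lq\|_2^2\to\|h\|_2^2,\qquad\mathbb E\,\Delta(T_l)\to0.\tag{3}$$

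### Step 3. An exact intertwiner

Let $K=6/\|h\|_2$. Let $P$ be the nearest-point projection of $L^2(\mathcal N)$ onto the closed convex set $\{y\in\mathcal N:\|y\|\le K\}$. It is $1$-Lipschitz and commutes with left and right multiplication by unitaries. Hence $\Delta(P(T))\le\Delta(T)$.

Comparison with $T\,1_{[0,K]}(|T|)$ gives $\|T-P(T)\|_2^2\le\|T\|_4^4/K^2$. Thus
$$\big(\mathbb E\|T_l-P(T_l)\|_2^2\big)^{1/2}\le3/K=\|h\|_2/2 .$$
By (3) and the triangle inequality, $\liminf_l\mathbb E\|pP(T_l)q\|_2^2\ge\|h\|_2^2/4$.

Put $c=\|h\|_2^2/5$. For each $r\in\mathbb N$ and all sufficiently large $l$,
$$\mathbb E\big[\|pP(T_l)q\|_2^2-r\,\Delta(P(T_l))\big]>c .$$
So some value $y_r$ of $P(T_l)$ satisfies
$$\|y_r\|\le K,\qquad\|py_rq\|_2^2\ge c,\qquad\Delta(y_r)\le K^2/r .$$

Consequently, the function
$$F(y)=\Delta(y)+\max\big(0,\;c-\|pyq\|_2^2\big)$$
has infimum $0$ on the $K$-ball of $\mathcal N$. This infimum is attained, as in Lemma 1. Indeed, lift $p,q,\pi(g),\sigma(g)$, and choose $w_j$ minimizing the corresponding function on the $K$-ball of $N_j$ to within $1/j$. Then $w=(w_j)_\omega$ satisfies $F(w)=0$.

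Thus $w$ is an intertwiner with $pwq\ne0$, as required. ∎
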